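# Coordination, resources and update rules in a minority game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which update rules make the agents of the evolutionary minority game split into two balanced groups from every initial state. The answer depends on a single number $H$, computed from the rule. In large populations the imbalance $I$ and the gain $G$ satisfy $I+(1+H)G\le H$, and this bound is attained. For Ceva's asymmetric rule we obtain $H$ in closed form, with a transition at $r=|2p_0-1|$. The results are proved at a fixed ruin threshold, without mean-field approximations.

PACS numbers: 05.65.+b, 02.50.Le, 87.23.Ge

&nbsp;

A population can become organized even if its members feel one another only through a collective outcome. The El Farol problem [1] and the minority game [2] are the standard examples. In the version of Johnson *et al.* [3], each of an odd number $N$ of agents follows a common prediction with his own probability $p$. Agents in the minority gain a point, and the others lose one. When an account falls below a threshold $d$, it is reset to zero and its owner receives a new value $p'$. With the rule $p'=p\pm\Delta p$ (R1), where the step is uniform in a window of width $r$, the distribution $P(p)$ develops peaks at $0$ and $1$.

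Ceva [4] found numerically that self-organization depends on the update rule. Under $p'=1-p\pm\Delta p$ (R2) the peaks almost disappear. Under both R1 and R2, about 47% of the agents win each round and nobody accumulates points. Under $p'=p_0\pm\Delta p$ (R3) there are permanent winners, whose gain hardly depends on $r$ until something like a phase transition occurs.

Later work showed that the memory is irrelevant [5] and related $P(p)$ to the lifetime of a strategy in mean-field theory [6,7]. The role of the rule was studied further for unequal prizes and fines, where the population oscillates [8–10]. Frozen states were found in games with a shifted cutoff [11]. As far as we know, these studies rest on simulations or approximations, and none gives a criterion valid for general rules.

Self-organization has two aspects in this model. One is the shape of $P(p)$. The other is coordination: whether the population removes any macroscopic excess of one group over the other. We settle the second question, together with that of the resources. We do not derive the shape of $P(p)$ under R1 or R2.

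We use the bias $a=2p-1$. In round $t$, agent $i$ plays $\sigma_i=+1$ if he follows the prediction and $\sigma_i=-1$ otherwise, so that $\sigma_i$ has mean $a_i$. Put $M_t=\sum_i\sigma_i$ and $w_t=\operatorname{sgn}M_t$. His account changes by $-\sigma_iw_t$, whatever the prediction is. Let $D\ge1$ be the net loss that triggers an update ($D=|d|+1$ for integer $d$), and let $x\ge1$ be the account plus $D$. Then

$$x_{t+1}=x_t-\sigma_tw_t+De_t,\qquad e_t=\mathbf 1\{x_t=1,\ \sigma_t=w_t\}.\tag{1}$$

When $e_t=1$, the bias is replaced by a draw from a Markov kernel $K(a,\cdot)$ on $[-1,1]$. A *life* is the stretch between two updates.

A *rule* is a weakly continuous kernel $K$ with an invariant law $\nu$ such that $K^k(a,\cdot)\ge\alpha\nu$ for all $a$, for some $k\geq1$ and $\alpha>0$. With reflecting boundaries and $0<r\le2$, R1, R2 and R3 are rules in this sense. For R1 and R2 the law $\nu$ is uniform, and for R3 it is the law of the new bias.

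A rule is *one-sided* if $\nu$ is concentrated on $[0,1]$ or on $[-1,0]$. It is *two-sided* if $\nu$ gives positive weight to both $(-1,0)$ and $(0,1)$. We consider these two types, which cover every rule without atoms at $\pm1$. Define

$$H=\Big(\int\frac{\nu(da)}{|a|}\Big)^{-1}\ \text{ for one-sided rules},\qquad H=0\ \text{ for two-sided rules},\tag{2}$$

with $H=0$ also when the integral diverges. For a game of $n$ rounds, the imbalance and the gain are

$$I=\frac1{Nn}\sum_{t<n}|M_t|,\qquad G=\frac1{Nn}\sum_i\,[x_i(n)-x_i(0)].$$

The average fraction of winners per round is $(1-I)/2$. When the accounts start at zero, $G$ is the gain of Ref. [4]. If $U_i$ is the number of updates of agent $i$, summing Eq. (1) gives

$$I+G=\frac{D}{Nn}\sum_iU_i.\tag{3}$$

Brackets denote expectations, and $C$ denotes constants that depend only on the rule and on $D$.

**Theorem.** *(i) There is a function $\epsilon(\Lambda)$, depending only on the rule and on $D$ and tending to $0$ as $\Lambda\to\infty$, such that for every $N$, $n$ and initial state,*

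$$\langle I\rangle+(1+H)\langle G\rangle\le H+\epsilon(\min\{N,n\}).\tag{4}$$

*For R1, for R2, and for R3 with $r\ge|2p_0-1|$, we have $H=0$ and $\epsilon(\Lambda)=O(1/\ln\Lambda)$.*

*(ii) Let $H>0$ and $0\le f<H/(1+H)$. There are $c>0$ and a random choice of initial biases and accounts for which*

$$\langle G\rangle\to f,\qquad \langle I\rangle\to H-(1+H)f$$

*as $N\to\infty$, uniformly in $n\le e^{cN}$.*

Thus $I+G$ vanishes from every initial state if and only if $H=0$. In that case, starting from zero accounts, $G\ge-D/n$, so $I$ and $G$ vanish separately. Half of the agents win each round, and the accumulated gain is negligible. This holds in whichever order $N$ and $n$ go to infinity. When $H>0$, the largest gain that the rule can sustain in a large population is $H/(1+H)$.

Two standard facts will be used repeatedly. First, if $Y_t$ is a real stationary sequence and $Y_1-Y_0$ is integrable, then

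$$\langle Y_1-Y_0\rangle=0.\tag{5}$$

This follows by truncating $Y$ and applying dominated convergence.

Second, we can write $K^k=\alpha\nu+(1-\alpha)R$, where the kernel $R$ preserves $\nu$. Hence $K^j$ contracts functions of zero $\nu$-mean geometrically, both in the supremum norm and in $L^1(\nu)$. The series $u_g=\sum_{j\ge1}K^j(g-\nu(g))$ therefore satisfies

$$K(g+u_g)=u_g+\nu(g),\qquad \|u_g\|\le C\|g\|\tag{6}$$

in both norms.

The difficulty in proving (i) is that the signs $w_t$ are produced by the agents and may oscillate in an unknown way. Hod [12] modeled them by a prescribed oscillation. We shall instead control all sign sequences at once. Let one agent follow Eq. (1) for $L$ rounds against a fixed sequence $w\in\{\pm1\}^L$, and let $U$ be his number of updates. Put

$$\rho(L)=\frac1L\sup\,\big\langle (DU-HL)_+\big\rangle,$$

where the supremum is over $w$ and over his initial state.

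**Lemma 1.** *In the actual game, for every $L\le n$,*

$$\langle I\rangle+(1+H)\langle G\rangle\le H+2\rho(L)+2D\sqrt{L/N}+(L+D)/n.$$

*Proof.* Divide time into blocks of $L$ rounds, and condition on the state at the start of a block. Give each agent his own random numbers for that block. Let $U_i(w)$ be the number of updates that they would produce if the signs were $w$, and put $X_i(w)=(DU_i(w)-HL)_+$.

For fixed $w$, the $X_i(w)$ are independent, lie in $[0,DL]$, and have mean at most $L\rho(L)$. There are $2^L$ sequences. Hoeffding's bound on the moment generating function [13] therefore gives

$$\Big\langle\max_w\sum_iX_i(w)\Big\rangle\le NL\rho(L)+DL\sqrt{NL\ln2/2}.$$

The sequence that actually occurs is one of these. Let $X$ be the sum of the actual $X_i$ over all agents and all $\lceil n/L\rceil\le 2n/L$ blocks, divided by $Nn$. Then $\langle X\rangle\le2\rho(L)+2D\sqrt{L/N}$.

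Let $\tau_i\le n$ be the number of rounds up to and including the last update of agent $i$, with $\tau_i=0$ if there is none. Put $\phi=\sum_i\tau_i/(Nn)$. His updates all fall in the first $\lceil\tau_i/L\rceil$ blocks, so Eq. (3) and $H\le1$ give

$$I+G\le H\phi+L/n+X.$$

After his last update he gains at most one point per round. Hence

$$G\le1-\phi+D/n.$$

Adding $H$ times the second inequality to the first proves the lemma. ∎

It remains to show that $\rho(L)\to0$, since we may then take $L=\lfloor\sqrt{\min\{N,n\}}\rfloor$. The first mechanism is that an agent of bias $a$ cannot lose more than $|a|$ points per round on average. This is a bound, valid for every $w$, corresponding to the lifetime relation of Refs. [6,7].

**Lemma 2.** *For $0<\delta\le1$, let $g(a)=1/\max\{|a|,\delta\}$ and $H_\delta=1/\nu(g)$. For every $w$ and every initial state,*

$$\langle(DU-H_\delta L)_+\rangle\le C\sqrt L/\delta .$$

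*Proof.* Draw the successive biases $b_0,b_1,\dots$ of the agent in advance, and put

$$Z=\max_{j\le L}\Big|\sum_{t<j}g(a_t)(\sigma_t-a_t)w_t\Big|,\qquad Y=\max_{j\le L}\Big|\sum_{l=1}^{j}[g(b_l)-\nu(g)]\Big|.$$

The first sum is a martingale. By Eq. (6), the second is a martingale plus $u_g(b_0)-u_g(b_j)$. The increments are at most $C/\delta$, so Doob's inequality gives $\langle Z\rangle+\langle Y\rangle\le C\sqrt L/\delta$.

Suppose $U\ge1$. The sum of $\sigma_tw_t$ up to the first update is $x_0>0$, and over each later completed life it is exactly $D$. Summing up to the last update and using $|a|g(a)\le1$, we get

$$D\sum_{l=1}^{U-1}g(b_l)\le\sum_{t<\tau}g(a_t)\sigma_tw_t\le L+Z.$$

Therefore $D(U-1)\nu(g)\le L+Z+DY$. Since $\nu(g)\ge1$, this gives $DU\le H_\delta L+Z+DY+D$. ∎

As $\delta\to0$, $H_\delta$ decreases to $(\int\nu(da)/|a|)^{-1}$. Taking $\delta=L^{-1/4}$, we obtain $\rho(L)\to0$ for all one-sided rules, and for all rules for which the integral diverges.

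For R1, R2, and R3 with $r\ge|2p_0-1|$, the law $\nu$ has a density bounded below on an interval with an endpoint at $0$. Then $H_\delta=O(1/|\ln\delta|)$, which gives the rate stated in the theorem.

Lemma 2 is not enough for a two-sided rule that seldom or never produces cautious agents. One has to exclude a sequence of signs that keeps ruining both kinds of agent in turn.

**Lemma 3.** *If the rule is two-sided and $\int\nu(da)/|a|<\infty$, then $\rho(L)\to0$.*

*Proof.* Otherwise there are lengths $L\to\infty$, sign sequences and initial states with $\langle U\rangle/L\ge\beta>0$. Let two independent copies of the agent, labeled 1 and 2, play against the same sequence, and choose the origin of time uniformly among the $L$ rounds. Allow the value $x=\infty$, which Eq. (1) leaves unchanged, so that the state space is compact. A subsequence then converges in law to a stationary process indexed by all integers $t$.

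Let $\mathcal F_t$ be generated by the whole sequence $w$ and by the history of both copies up to the start of round $t$. Since $K$ is weakly continuous, the limit keeps the following property: given $\mathcal F_t$, the two copies play round $t$ independently, according to the rules. The Cauchy–Schwarz inequality gives $\Pr(e^1_0=e^2_0=1)\ge\beta^2$.

By Poincaré recurrence, a copy that is updated once is almost surely updated infinitely often, in both directions of time. Let $A$ be the event that this happens to both copies. It is shift invariant, it belongs to every $\mathcal F_t$ up to a null set, and $\Pr(A)\ge\beta^2$. Both values of $x$ are finite on $A$.

Let $A'\subset A$ be any event of positive probability with the same invariance and measurability. For either copy, Eq. (5) applied to $\mathbf 1_{A'}\mathbf 1\{a_t\in B\}$ shows that the measure $B\mapsto\Pr(A',e_0=1,a_0\in B)$ is $K$-invariant. The invariant law is unique, so

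$$\Pr(A',e_0=1,a_1\in B)=\Pr(A',e_0=1)\,\nu(B),\qquad \Pr(A',e_0=1)>0.\tag{7}$$

In particular, on $A$ the biases avoid any given $\nu$-null set, such as $\{0\}$.

*Step 1: the signs have zero mean on $A$.* By Birkhoff's theorem, $h=\lim t^{-1}\sum_{0\le s<t}w_s$ exists. Suppose that $A'=A\cap\{h>0\}$ has positive probability. By Eq. (7), with positive probability $A'$ occurs and copy 1 begins a life at time 1 with a bias $a\in(-1,0)$.

Given $\mathcal F_1$, the payoffs of that life are independent, with means $|a|w_t$. Their partial sums $S_j$, continued indefinitely, tend to $+\infty$ because $|a|h>0$. Choose $j$ such that, with positive probability, $S_l>0$ for all $l\ge j$. On this event $S_l-S_j>-j$ for all $l\geq j$. The latter condition is independent of the first $j$ rounds, and these are all won with positive probability.

So the life never ends with positive probability, which contradicts recurrence. The case $h<0$ is symmetric. Hence $h=0$ on $A$, and $\langle w_0\mathbf 1_A\rangle=\langle h\mathbf 1_A\rangle=0$.

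*Step 2: $\mu\equiv\int\nu(da)/a=0$.* Put $q_\delta(a)=a^{-1}\mathbf 1\{|a|\ge\delta\}$ and $\mu_\delta=\nu(q_\delta)$, and let $u_\delta$ be the function that Eq. (6) associates with $q_\delta$. On $A$, define for each copy

$$y_t=q_\delta(a_t)x_t+Du_\delta(a_t).$$

By Eq. (1),

$$y_{t+1}-y_t=-q_\delta(a_t)\sigma_tw_t+De_t\,[q_\delta(a_{t+1})+u_\delta(a_{t+1})-u_\delta(a_t)].$$

This increment is bounded, and Eq. (6) gives

$$\langle y_{t+1}-y_t\,|\,\mathcal F_t\rangle=-w_t\mathbf 1\{|a_t|\ge\delta\}+D\mu_\delta\langle e_t|\mathcal F_t\rangle.\tag{8}$$

Apply Eq. (5) to $y_t\mathbf 1_A$ and let $\delta\to0$. By Step 1 we are left with $D\mu\langle e_0\mathbf 1_A\rangle=0$, so $\mu=0$.

*Step 3: the two copies cannot stay together.* Put $\Delta_t=y^1_t-y^2_t$ and $\varphi(z)=\sqrt{1+z^2}$. Write

$$\varphi(\Delta_1)-\varphi(\Delta_0)=\varphi'(\Delta_0)(\Delta_1-\Delta_0)+Q_\delta ,$$

where $Q_\delta\ge0$ by convexity. By Eq. (5), the left side has zero mean on $A$. In the difference of the two equations (8), the sign $w_0$ cancels unless one of the biases is smaller than $\delta$ in absolute value. Since $|\varphi'|\le1$,

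$$\langle Q_\delta\mathbf 1_A\rangle\le\Pr(A,|a_0^1|<\delta)+\Pr(A,|a_0^2|<\delta)+2D|\mu_\delta|\longrightarrow0 .$$

Now $q_\delta\to1/a$ in $L^1(\nu)$, so $u_\delta$ also converges in $L^1(\nu)$. Along a subsequence, $\Delta_0$ and $\Delta_1$ therefore converge almost surely on $A$ to finite limits. Fatou's lemma and the strict convexity of $\varphi$ force these limits to be equal.

However, with positive probability $A$ occurs, $0<a_0^1<1$ and $x^1_0\ge2$. This follows from Eq. (7) and stationarity, by letting a new life win its first round. On this event the limiting increment of $y^1$ is $-\sigma_0^1w_0/a_0^1$. Given $\mathcal F_0$, it takes two distinct values with positive probability, independently of the move of copy 2. The limits cannot then be almost surely equal, a contradiction. ∎

This completes the proof of part (i).

*Proof of part (ii).* By symmetry, assume that $\nu$ is concentrated on $(0,1]$. Consider an auxiliary game in which $w_t$ is declared to be $+1$ in every round. Its agents are independent, and a life of bias $a$ lasts $D/a$ rounds on average, by Wald's identity.

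Since $\nu K=\nu$, the expected occupation of the states $(a,x)$ during one life, with $a$ drawn from $\nu$, is an invariant measure. Its total mass is $D/H$. After normalization, its distribution of biases is

$$H\,\nu(da)/a,\tag{9}$$

which has mean $H$.

Give $\lfloor fN\rfloor$ agents the bias $-1$ and a zero account, and draw the others independently from this stationary law. The former win every round. The accounts of the latter have zero mean increment, by Eq. (5). Thus in the auxiliary game $\langle G\rangle=\lfloor fN\rfloor/N$.

Each $M_t$ is a sum of $N$ independent signs. Its mean is $\kappa N+O(1)$, and at least $\kappa N$, where $\kappa=H-(1+H)f>0$. Hence $\langle I\rangle\to\kappa$, and Hoeffding's inequality gives $\Pr(M_t\le0)\le e^{-\kappa^2N/2}$.

The actual game coincides with the auxiliary one as long as $M_t>0$. For $n\le e^{\kappa^2N/4}$, the two games therefore differ with probability at most $e^{-\kappa^2N/4}$. Since $I$ and $G$ are bounded, the claim follows. ∎

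The proof also gives the strategy distribution in these states. The winners sit at one extreme, and the losers follow Eq. (9), which favors the most cautious strategies that the rule supplies.

We can now be explicit about R3. Put $r_c=|2p_0-1|$. For $r<r_c$ the rule is one-sided, and Eq. (2) gives

$$H=\frac{2r}{\ln[a_+/(r_c-r)]},\qquad a_+=\begin{cases}r_c+r,& r_c+r\le1,\\[2pt] (2-r_c-r)^{-1},& r_c+r>1.\end{cases}\tag{10}$$

The second case accounts for reflection at the boundary. For $r\ge r_c$ we have $H=0$, although the new strategies may still favor one side strongly.

For $0<r_c<1$ and small $r$, Eq. (10) gives $H\simeq r_c-r^2/(3r_c)$. Near $r_c$, $H$ vanishes only as $1/|\ln(r_c-r)|$. The largest sustainable gain $H/(1+H)$ thus varies slowly at first and then drops to zero with infinite slope. This is the qualitative behavior reported in Ref. [4]. For $p_0=0$ or $1$, one has $H=r/|\ln(1-r)|$ and the drop occurs at $r=1$.

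Part (ii) uses a prepared initial state. For a sufficiently biased rule, winners also emerge from the usual one, and they persist for all times.

**Proposition.** *Suppose that every update gives $a\ge a_->1/2$, as R3 does when $p_0-r/2>3/4$. Start from independent uniform values of $p$ and zero accounts. Then there is $c>0$ such that $\langle G\rangle\ge c$ and $\langle I\rangle\ge c$ for all sufficiently large $N$ and $n$.*

*Proof.* Let $F_+$ and $F_-$ be the fractions of the population that start with $a>0$ and $a<0$, respectively, and are not updated in the first $t_0$ rounds. Let $f_\pm(w)$ be their means against a fixed sequence $w$.

Take two agents with $1>a>0>a'>-1$. Until one of them is updated, $x/a+x'/|a'|$ is positive. Its increments are independent and bounded, have mean $-w_t+w_t=0$, and have a positive variance that does not depend on $w$. By the invariance principle, the probability that both agents last $t_0$ rounds tends to zero as $t_0\to\infty$, uniformly in $w$. By dominated convergence, so does $f_+f_-$.

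Given a small $\eta>0$, fix $t_0$ so that $\min\{f_+,f_-\}\le\eta/2$ for every $w$. Apply the law of large numbers to each of the $2^{t_0}$ sequences. With probability tending to one, two things then hold in the actual game. First, $\min\{F_+,F_-\}\le\eta$. Second, a fraction at least $8^{-t_0}/16$ of the agents have $a\in[-3/4,-1/2]$ and have won every round so far. Call these agents marked.

If $F_+\le\eta$, the mean bias at all later times is at least $a_-(1/2-\eta)-1/4-o(1)$. Here $-1/4$ is the initial contribution of the agents with $a<0$, which updates can only raise. If $F_-\le\eta$, the mean bias at all later times is at least

$$\tfrac12\int_0^1\min\{a,\tfrac12\}\,da-\eta-o(1)=\tfrac3{16}-\eta-o(1).$$

For small $\eta$, both bounds exceed some $c_1>0$. This proves the claim about $I$.

In every later round, the conditional probability of $w_t=-1$ is at most $e^{-c_1^2N/2}$. For large $N$, a marked agent therefore wins each round with conditional probability at least $0.7$ until he is updated. Comparison with a biased random walk shows that he is never updated with probability at least $4/7$, and that $\langle x(n)\rangle\ge0.4\,(4/7)(n-t_0)$. No account is ever below $-D$, so the claim about $G$ follows. ∎

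For $p_0>3/4$ and the usual initial state, both phases are thus established. The gain stays positive for $r<2p_0-3/2$, and it vanishes as $N,n\to\infty$ for $r\ge2p_0-1$. For this particular initial state we have not located the transition within the remaining interval.

Finally, we note the limits of these results. The theorem shows that R1 and R2 lie in the same phase as regards coordination and resources, in agreement with the equal winning fractions found in Ref. [4], but it does not explain their different $P(p)$. It gives $G\to0$ for large populations, whereas the simulations suggest $G\sim1/n$ already at fixed $N$. The logarithmic rate comes from allowing every sequence of signs and is too weak for a quantitative comparison at $N=101$. Improving it would presumably require using the feedback that selects the actual sequence.

&nbsp;

[1] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994).

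[2] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[3] N. F. Johnson, P. M. Hui, R. Jonson and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[4] H. Ceva, Physica A **277**, 496 (2000); cond-mat/9909424.

[5] E. Burgos and H. Ceva, Physica A **284**, 489 (2000).

[6] R. D'Hulst and G. J. Rodgers, Physica A **270**, 514 (1999).

[7] T. S. Lo, P. M. Hui and N. F. Johnson, Phys. Rev. E **62**, 4393 (2000).

[8] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002); cond-mat/0302099.

[9] E. Burgos, H. Ceva and R. P. J. Perazzo, cond-mat/0301518.

[10] K. Chen, B.-H. Wang and B. Yuan, cond-mat/0305673.

[11] N. F. Johnson, D. J. T. Leonard, P. M. Hui and T. S. Lo, cond-mat/9905039; E. Burgos, H. Ceva and R. P. J. Perazzo, Phys. Rev. E **64**, 016130 (2001).

[12] S. Hod, cond-mat/0212055.

[13] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963). If $S$ is a sum of $N$ independent variables, each confined to an interval of length $\ell$, then $\langle e^{\lambda(S-\langle S\rangle)}\rangle\le e^{N\lambda^2\ell^2/8}$ for all real $\lambda$.
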